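\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dual}{\vee}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{A short proof of Kedlaya's theorem on algebraic generalized power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a perfect field of characteristic $p$. We give a short, self-contained proof of Kedlaya's description of the integral closure of $K((t))$ in the field of generalized power series. We first show directly that truncations of algebraic series are algebraic; the rest is linear algebra. The same method describes the integral closure of $K(t)$. In that case two formulations of automaticity, treated as equivalent in Kedlaya's paper, turn out to differ. We prove the theorem for one of them and give a counterexample for the other.
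\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field of characteristic zero, any root of a polynomial with Laurent series coefficients is a Laurent series in some root of the variable. In characteristic $p$ one has to accept more exotic expansions, such as Abhyankar's solution $t^{-1/p} + t^{-1/p^2} + \cdots$ of the equation $x^p - x = t^{-1}$ \cite{abhyankar}. Throughout this paper, $K$ is a perfect field of characteristic $p>0$, and $H = K((t^{\QQ}))$ is the field of \emph{generalized power series} $\sum_{i \in \QQ} x_i t^i$ with coefficients in $K$ and well-ordered support.

For $K$ algebraically closed, Kedlaya \cite{k17} determined which elements of $H$ are algebraic over $K((t))$. This corrected his earlier answer in \cite{k01}, and extended his generalization \cite{k06} of Christol's theorem \cite{christol, ckmr}. Cut a series $x$ into \emph{blocks}, one for each interval $[n,n+1)$ with $n \in \ZZ$, and shift each block to $[0,1)$. The main theorem \cite[Theorem~10.6]{k17} says that $x$ is algebraic over $K((t))$ exactly when its blocks span a finite-dimensional $K$-vector space and each block is \emph{$p$-quasi-automatic}. The latter means that, after an affine change of exponents, the coefficients are computed from the base-$p$ digits of the exponents by composing semilinear maps.

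Our first aim is to give a simpler proof of this theorem (see Theorem~\ref{T:main}) and of its completed version (see Theorem~\ref{T:completed}). The proof in \cite{k17} goes through the truncations of an algebraic series in order and shows that each is automatic. To keep that induction going, one must know that automaticity survives affine changes of exponent, truncation, and the solution of Artin--Schreier equations, and this is where most of the work lies. We run the same induction with ``algebraic'' in place of ``automatic''. The inductive step is then immediate, because a root of a polynomial with algebraic coefficients is algebraic. Automaticity is recovered afterwards from the observation that Frobenius permutes the pieces of the blocks, while multiplication by a Laurent series only takes linear combinations of blocks. The core of the argument is Propositions~\ref{P:truncation} and~\ref{P:blocks}.

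Our second aim is to prove the companion result \cite[Theorem~10.4]{k17} on the integral closure of $K(t)$ (see Theorem~\ref{T:rational}). Here a caveat is needed. Automatic series are described in \cite{k17} in two ways: by a composition formula (Definition~\ref{D:automatic} below), and as finite sums of products (Definition~\ref{D:split} below). The two agree for series of bounded support, which are the only ones that matter in the main theorem. They also agree when $K = \overline{\FF}_p$. In general they do not, and we show in \S\ref{sec:counterexample} that for every other algebraically closed $K$, the theorem over $K(t)$ is false under the first description. We prove it for all $K$ under the second.

No result of \cite{k01, k06, k17} is used in the proofs, nor is Christol's theorem. In \S\ref{sec:literature} we compare the arguments and record the ideas we have borrowed.

\section{Automatic series}

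We start by fixing notation and restating the definitions of \cite{k17} in the form we need.

\begin{defn} \label{D:notation}
For $x = \sum_i x_i t^i \in H$, write $\epsilon_i(x) = x_i$. For $r \in \RR$, the \emph{$r$-truncation} of $x$ is $x_{<r} = \sum_{i<r} x_i t^i$. Let $\varphi$ be the $p$-th power map, which is an automorphism of both $K$ and $H$. An additive map $A$ between $K$-vector spaces is \emph{$\varphi^k$-semilinear} if $A(\lambda v) = \varphi^k(\lambda) A(v)$ for all $\lambda \in K$.

Put $\sigma(x) = \sum_i x_i^p t^i$, and for a positive integer $a$ put $x(t^a) = \sum_i x_i t^{ai}$. These automorphisms of $H$ carry $K(t)$ onto $K(t)$ and $K(t^a)$ respectively. Hence for $b \in \ZZ$, if one of $x$, $\sigma(x)$, $t^b x(t^a)$ is algebraic over $K(t)$, then all three are.
\end{defn}

\begin{defn} \label{D:automatic}
A \emph{digit} is an element of $\{0,\dots,p-1\}$. Put $I = \ZZ[p^{-1}] \cap [0,1)$. Let $V$ be a finite-dimensional $K$-vector space equipped, for each digit $c$, with a $\varphi$-semilinear endomorphism $A_c$ and a $\varphi^{-1}$-semilinear endomorphism $B_c$. Write $n \in \ZZ_{\geq 0}$ and $z \in I$ in base $p$ with as few digits as possible,
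\[
n = c_0 + c_1 p + \cdots + c_{k-1} p^{k-1}, \qquad z = c'_1 p^{-1} + \cdots + c'_m p^{-m},
\]
and put
\[
\len(n) = k, \qquad A^{(n)} = A_{c_0} \cdots A_{c_{k-1}}, \qquad B^{(z)} = B_{c'_1} \cdots B_{c'_m}.
\]
Thus $A^{(0)}$ and $B^{(0)}$ are the identity, and
\begin{equation} \label{eq:digits}
A^{(pn+c)} = A_c A^{(n)} \quad (n > 0), \qquad B^{((c+z)/p)} = B_c B^{(z)} \quad (z > 0).
\end{equation}
A series $x \in H$ is \emph{$p$-automatic} if it is supported on $\ZZ[p^{-1}]_{\geq 0}$ and, for some such data, some $v \in V$, and some $\pi$ in the dual space $V^\dual$,
\begin{equation} \label{eq:automatic}
x_{n+z} = \pi\bigl(A^{(n)} B^{(z)} v\bigr) \qquad (n \in \ZZ_{\geq 0},\ z \in I).
\end{equation}
It is \emph{$p$-quasi-automatic} if $t^b x(t^a)$ is $p$-automatic for some integers $a>0$, $b \geq 0$.

This is \cite[Definitions~5.10, 6.2, 6.3]{k17} written out. (There $v$ and $\pi$ must be nonzero; this is forced if $x \neq 0$, and can be arranged with $V = K^2$ if $x = 0$.) For $x \in K[[t]]$ we may take all $B_c = 0$, and the condition becomes $x_n = \pi(A^{(n)} v)$.
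\end{defn}

\begin{defn} \label{D:split}
Let $H_0$ be the space of elements of $H$ supported on $[0,1)$. A series is \emph{split $p$-automatic} if it is a finite sum $\sum_i f_i w_i$ in which all $f_i \in K[[t]]$ and $w_i \in H_0$ are $p$-automatic. A series $x$ is \emph{split $p$-quasi-automatic} if $t^b x(t^a)$ is split $p$-automatic for some integers $a>0$, $b \geq 0$.

This is the description of $p$-automatic series given in \cite[Remark~6.6(f)]{k17}, and relied on in the proof of \cite[Theorem~10.4]{k17}.
\end{defn}

\section{Supports and truncations of algebraic series}

In this section we draw two consequences from the additive equation satisfied by an algebraic series.

\begin{lemma}[Ore] \label{L:Ore}
Let $F$ be $K(t)$ or $K((t))$.
\begin{enumerate}
\item[(a)] If $x \in H$ is algebraic over $F$, then for some $g_0,\dots,g_d \in F$, not all zero,
\begin{equation} \label{eq:Ore}
\sum_{j=0}^d g_j x^{p^j} = 0.
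\end{equation}
\item[(b)] If $x$ lies in a finite-dimensional $F$-subspace of $H$ closed under $\varphi$, then $x$ is algebraic over $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $x, x^p, x^{p^2}, \dots$ are linearly dependent over $F$.
\end{proof}

\begin{lemma} \label{L:support}
If $x \in H$ is algebraic over $K((t))$, then $t^b x(t^a)$ is supported on $\ZZ[p^{-1}]_{\geq 0}$ for some integers $a>0$, $b \geq 0$.
\end{lemma}
\begin{proof}
Given \eqref{eq:Ore}, put $a = \prod_{k=1}^d (p^k-1)$ and $\Gamma = a^{-1} \ZZ[p^{-1}]$. Since $\ZZ \subseteq \Gamma = p\Gamma$, the series $x' = \sum_{i \notin \Gamma} x_i t^i$ also satisfies \eqref{eq:Ore}. Suppose $x'$ is nonzero, with least exponent $r$. Two of the nonzero summands $g_j (x')^{p^j}$ must have the same least exponent, so $(p^j - p^k) r \in \ZZ$ for some $0 \leq k < j \leq d$. Then $r \in \Gamma$, which is absurd. So $x$ is supported on $\Gamma$, and any large $b$ will do.
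\end{proof}

\begin{prop} \label{P:truncation}
If $x \in H$ is algebraic over $K((t))$, then every truncation of $x$ is algebraic over $K(t)$.
\end{prop}
\begin{proof}
Call $r \in \RR$ \emph{bad} if $x_{<r}$ is transcendental over $K(t)$, and suppose that bad numbers exist. They are bounded below, since $x_{<r} = 0$ for $r \ll 0$; let $r$ be their infimum. By well-ordering, the support of $x$ misses some interval $(r, r+\delta)$ with $\delta>0$. For $r \leq r' < r + \delta$, the series $x_{<r'}$ and $x_{<r}$ differ by at most a monomial. Hence $r$ itself is bad.

In \eqref{eq:Ore}, write $g_j = \sum_m g_{j,m} t^m$, and let $s$ be the least value of $m + p^j r$ over the pairs $(j,m)$ with $g_{j,m} \neq 0$. The $s$-truncation of \eqref{eq:Ore} reads
\[
\sum_{(j,m):\ g_{j,m} \neq 0} g_{j,m}\, t^m \bigl(x_{<(s-m)/p^j}\bigr)^{p^j} = 0.
\]
Only finitely many terms are nonzero, and $(s-m)/p^j \leq r$ in every term. The terms with $(s-m)/p^j < r$ are algebraic over $K(t)$, by the choice of $r$. Equality holds for at least one pair $(j,m)$, and for at most one pair with any given $j$. So the remaining terms form a nonconstant polynomial in $x_{<r}$ with coefficients in $K(t)$. Thus $x_{<r}$ is algebraic over $K(t)$, a contradiction.
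\end{proof}

\section{Finiteness via decimation}

We next characterize the series algebraic over $K((t))$ in terms of their blocks, with no reference to digit expansions.

\begin{defn} \label{D:blocks}
The \emph{blocks} of $x \in H$ are the series
\[
x[n] = t^{-n}(x_{<n+1} - x_{<n}) \in H_0 \qquad (n \in \ZZ),
\]
so that $x = \sum_n t^n x[n]$. For each digit $c$, the \emph{decimation operator} $D_c: H_0 \to H_0$ is the $\varphi$-semilinear map $w \mapsto (w^p)[c]$. Explicitly, for $w \in H_0$ and rational $z \in [0,1)$,
\begin{equation} \label{eq:decimation}
w^p = \sum_{c=0}^{p-1} t^c D_c(w), \qquad \epsilon_z(D_c(w)) = \epsilon_{(c+z)/p}(w)^p.
\end{equation}
For $x \in H$ and $f = \sum_m f_m t^m \in K((t))$, we have the two basic identities
\begin{align}
(fx)[n] &= \sum_m f_m\, x[n-m], \label{eq:multiply} \\
x^p[pn+c] &= D_c(x[n]), \label{eq:Frobenius}
\end{align}
the sum in \eqref{eq:multiply} being finite.

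A \emph{stable subspace} is a finite-dimensional $K$-subspace of $H_0$ that is closed under all of the $D_c$. A finite sum of stable subspaces is stable.
\end{defn}

\begin{lemma} \label{L:bounded}
\begin{enumerate}
\item[(a)] Every element of a stable subspace is algebraic over $K(t)$.
\item[(b)] If $y \in H$ has bounded support and is algebraic over $K((t))$, then some stable subspace contains all of its blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:decimation}, the $K(t)$-span of a stable subspace is closed under $\varphi$. So (a) follows from Lemma~\ref{L:Ore}(b).

For (b), let $W$ be the $K$-span of the blocks of all of $y, y^p, y^{p^2}, \dots$. By \eqref{eq:Frobenius}, $W$ is closed under the $D_c$. The $K((t))$-span of the $y^{p^j}$ is generated by finitely many of them. By \eqref{eq:multiply}, $W$ is spanned by the blocks of these generators, each of which has only finitely many nonzero blocks.
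\end{proof}

\begin{prop} \label{P:blocks}
A series $x \in H$ is algebraic over $K((t))$ if and only if some stable subspace contains all of its blocks.
\end{prop}
\begin{proof}
If the blocks lie in a stable subspace, then $x$ is a $K((t))$-linear combination of a basis of that subspace, so it is algebraic by Lemma~\ref{L:bounded}(a).

Conversely, assume \eqref{eq:Ore}. Let $e$ be the least index with $g_e \neq 0$ and put $u = x^{p^e}$. Then for some integer $N \geq 0$ we have a finite sum
\[
u = \sum_{j \geq 1} h_j u^{p^j}, \qquad h_j \in t^{-N} K[[t]].
\]
By Proposition~\ref{P:truncation}, Lemma~\ref{L:bounded}(b) applies to $u_{<N+1}$. So some stable subspace $W$ contains $u[n]$ for all $n \leq N$. We show by induction that it contains $u[n]$ for $n > N$ as well. By \eqref{eq:multiply}, $u[n]$ is a linear combination of blocks $u^{p^j}[m]$ with $j \geq 1$ and $m \leq n+N < 2n$. By \eqref{eq:Frobenius}, such a block is obtained by applying decimation operators to $u[\lfloor m/p^j \rfloor]$. As $\lfloor m/p^j \rfloor < n$, it lies in $W$.

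It remains to extract $e$ successive $p$-th roots. Suppose the blocks of $y^p$ lie in a stable subspace $W$. By \eqref{eq:Frobenius}, the blocks of $y$ lie in
\[
W' = \{w \in H_0: D_0(w), \dots, D_{p-1}(w) \in W\}.
\]
We have $D_c(W') \subseteq W \subseteq W'$. The semilinear map $w \mapsto (D_c(w))_c$ is injective by \eqref{eq:decimation} and $K$ is perfect, so $\dim W' \leq p \dim W$. Hence $W'$ is stable.
\end{proof}

\section{Automaticity of series with bounded support}

We now translate between stable subspaces and Definition~\ref{D:automatic}. In essence, the $B_c$ are the transposes of the $D_c$.

\begin{lemma} \label{L:dictionary}
Let $x \in H$ be supported on $\ZZ[p^{-1}]_{\geq 0}$, and put $x\langle n \rangle = \sigma^{-\len(n)}(x[n])$ for $n \geq 0$.
\begin{enumerate}
\item[(a)] If $x$ is $p$-automatic, then some stable subspace contains all of the $x\langle n \rangle$.
\item[(b)] The converse holds if $x$ has bounded support.
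\end{enumerate}
\end{lemma}
\begin{proof}
For (a), assume \eqref{eq:automatic}. Let $W$ consist of those $w \in H_0$, supported on $I$, for which there exists $\ell \in V^\dual$ with
\[
\epsilon_z(w) = \ell(B^{(z)} v) \qquad (z \in I \setminus \{0\}).
\]
This is a vector space of dimension at most $\dim V + 1$. It contains $x\langle n \rangle$, as one sees by taking $\ell = \varphi^{-\len(n)} \circ \pi \circ A^{(n)}$. If $\ell$ works for $w$, then $\varphi \circ \ell \circ B_c$ works for $D_c(w)$, by \eqref{eq:digits} and \eqref{eq:decimation}. So $W$ is stable.

For (b), let $W$ be a stable subspace containing the $x\langle n \rangle$. Define $\varphi^{-1}$-semilinear maps on $W^\dual$ by $B_c(\ell) = \varphi^{-1} \circ \ell \circ D_c$. By \eqref{eq:decimation} we have $B_c(\epsilon_z) = \epsilon_{(c+z)/p}$, so $B^{(z)} \epsilon_0 = \epsilon_z$. Choose a basis $w_1,\dots,w_s$ of $W$, identify $\ell \in W^\dual$ with $(\ell(w_i))_i \in K^s$, and write $x\langle n \rangle = \sum_i \mu_{n,i} w_i$. Then
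\begin{equation} \label{eq:coordinates}
x_{n+z} = \sum_{i=1}^s \varphi^{\len(n)}(\mu_{n,i})\, \varphi^{\len(n)}(\epsilon_z(w_i)).
\end{equation}
To handle the finitely many integer parts, choose $N \geq 1$ with $x[n] = 0$ for $n \geq N$, and let $V = V_0 \oplus \cdots \oplus V_{N-1}$ be a sum of copies of $W^\dual = K^s$. Let $B_c$ act on each summand as above. Let $A_c$ send $V_n$ to $V_{pn+c}$ by applying $\varphi$ to each coordinate, or to zero if $pn+c \geq N$. Put $v = \epsilon_0 \in V_0$, and let $\pi$ be given on $V_n$ by $(\xi_i)_i \mapsto \sum_i \varphi^{\len(n)}(\mu_{n,i})\, \xi_i$. For $n < N$, the map $A^{(n)}$ sends $V_0$ to $V_n$ by applying $\varphi^{\len(n)}$ to each coordinate; for $n \geq N$, it kills $V_0$. So \eqref{eq:coordinates} gives \eqref{eq:automatic}.
\end{proof}

\begin{cor} \label{C:bounded}
A series $x \in H$ with bounded support is algebraic over $K(t)$ if and only if it is $p$-quasi-automatic.
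\end{cor}
\begin{proof}
By Lemma~\ref{L:support} and Definition~\ref{D:notation}, it suffices to show that a series $x$ with bounded support in $\ZZ[p^{-1}]_{\geq 0}$ is algebraic over $K(t)$ if and only if it is $p$-automatic. By Proposition~\ref{P:truncation}, $x$ is algebraic over $K(t)$ if and only if its finitely many nonzero blocks are, that is, if and only if the $x\langle n \rangle$ are. By Lemma~\ref{L:bounded}, this happens if and only if the $x\langle n \rangle$ lie in a common stable subspace. Now apply Lemma~\ref{L:dictionary}.
\end{proof}

\section{Automaticity of series with unbounded support} \label{sec:unbounded}

This section is needed only for the theorem over $K(t)$. It consists of the classical proof of Christol's theorem, with blocks playing the role of coefficients.

\begin{lemma} \label{L:split to algebraic}
Every split $p$-automatic series is algebraic over $K(t)$.
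\end{lemma}
\begin{proof}
By Corollary~\ref{C:bounded}, we need only treat a $p$-automatic $f \in K[[t]]$, say with $\epsilon_n(f) = \pi(A^{(n)} v)$. Let $U$ consist of those $g \in K[[t]]$ for which there exists $\ell \in V^\dual$ with $\epsilon_n(g) = \ell(A^{(n)} v)$ for all $n>0$. This is a finite-dimensional $K$-vector space containing $f$. For $g \in U$ we have
\[
g = \sum_{c=0}^{p-1} t^c g_c^p, \qquad g_c = \sum_{n \geq 0} \epsilon_{pn+c}(g)^{1/p}\, t^n.
\]
Here $g_c \in U$, as one sees from \eqref{eq:digits} by replacing $\ell$ with $\varphi^{-1} \circ \ell \circ A_c$. So the $K(t)$-span $M$ of $U$ is contained in the $K(t)$-span of the $p$-th powers of a basis of $M$. By comparing dimensions, these two spaces are equal. Hence $M$ is closed under $\varphi$, and Lemma~\ref{L:Ore}(b) applies.
\end{proof}

\begin{lemma} \label{L:algebraic to split}
If $x \in H$ is supported on $\ZZ[p^{-1}]_{\geq 0}$ and algebraic over $K(t)$, then $x$ is split $p$-automatic.
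\end{lemma}
\begin{proof}
Take \eqref{eq:Ore} with all $g_j \in K[t]$ and $d \geq 1$. Let $e$ be the least index with $g_e \neq 0$, and put $u = x^{p^e}/g_e$. Setting $g_j = 0$ for $j>d$, we have
\begin{equation} \label{eq:polynomial}
u = \sum_{j=1}^d h_j u^{p^j}, \qquad h_j = -g_{e+j}\, g_e^{p^j-2} \in K[t].
\end{equation}
Let $N$ bound the degrees of $g_e$ and the $h_j$. By Proposition~\ref{P:blocks}, some stable subspace $W$ contains the blocks of $u$, and hence those of every $u^{p^j}$. Let $V$ be the direct sum of $d(N+1)$ copies of $W$, and for $n \geq 0$ put
\[
\alpha_n = \bigl(u^{p^j}[n-m]\bigr)_{0 \leq j < d,\ 0 \leq m \leq N} \in V.
\]

Fix a digit $c$. By \eqref{eq:polynomial} and \eqref{eq:multiply}, each entry of $\alpha_{pn+c}$ is a linear combination, with coefficients independent of $n$, of the blocks $u^{p^j}[pn+k]$ with $1 \leq j \leq d$ and $-2N \leq k < p$. Write $k = c' - pm$ with $c'$ a digit; then $0 \leq m \leq N$. By \eqref{eq:Frobenius},
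\[
u^{p^j}[pn+k] = D_{c'}\bigl(u^{p^{j-1}}[n-m]\bigr),
\]
which is $D_{c'}$ applied to an entry of $\alpha_n$. So there is a $\varphi$-semilinear map $A_c: V \to V$ with $\alpha_{pn+c} = A_c \alpha_n$ for all $n \geq 0$. In particular, $\alpha_n = A^{(n)} \alpha_0$.

We claim that $x[n] = L(\alpha_n)$ for all $n \geq 0$, for some $K$-linear map $L: V \to H_0$. The corresponding statement for $x^{p^e} = g_e u$ is clear from \eqref{eq:multiply}. It passes from any $y^p$ to $y$: if $y^p[n] = L(\alpha_n)$ for all $n \geq 0$, then \eqref{eq:decimation} and \eqref{eq:Frobenius} give
\[
y[n] = \Bigl( \sum_{c=0}^{p-1} t^c L(A_c \alpha_n) \Bigr)^{1/p},
\]
and the right side is $K$-linear in $\alpha_n$. This proves the claim.

Let $w_1,\dots,w_s$ be blocks of $x$ that form a basis for the span of all of its blocks. They are $p$-automatic, by Proposition~\ref{P:blocks} and Lemma~\ref{L:dictionary}(b). Choose linear functionals $\ell_i$ on $L(V)$ with $\ell_i(w_j) = \delta_{ij}$. Then $x = \sum_i f_i w_i$, where the series
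\[
f_i = \sum_{n \geq 0} (\ell_i \circ L)(A^{(n)} \alpha_0)\, t^n
\]
are $p$-automatic by definition.
\end{proof}

\section{The main theorems}

The three descriptions now follow at once. For $K$ algebraically closed, the first is \cite[Theorem~10.4]{k17} with automaticity understood as in \cite[Remark~6.6(f)]{k17}. The other two are \cite[Theorems~10.5 and~10.6]{k17}, with no change to the statements or the definitions.

\begin{theorem} \label{T:rational}
An element of $K((t^{\QQ}))$ is integral over $K(t)$ if and only if it is split $p$-quasi-automatic.
\end{theorem}
\begin{proof}
Passing from $x$ to $t^b x(t^a)$ does not affect algebraicity over $K(t)$. So the ``if'' direction is Lemma~\ref{L:split to algebraic}, and the ``only if'' direction follows from Lemmas~\ref{L:support} and~\ref{L:algebraic to split}.
\end{proof}

\begin{theorem} \label{T:completed}
The integral closures of $K(t)$ and $K((t))$ in $K((t^{\QQ}))$ have the same $t$-adic completion. A series lies in it if and only if each of its truncations is $p$-quasi-automatic.
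\end{theorem}
\begin{proof}
Suppose $x$ is a limit of series algebraic over $K((t))$. Each truncation of $x$ is a truncation of one of these series, so it is $p$-quasi-automatic by Proposition~\ref{P:truncation} and Corollary~\ref{C:bounded}. Conversely, $x$ is always the limit of its truncations. If these are $p$-quasi-automatic, then they are algebraic over $K(t)$ by Corollary~\ref{C:bounded}.
\end{proof}

\begin{theorem} \label{T:main}
A series $x = \sum_i x_i t^i \in K((t^{\QQ}))$ is integral over $K((t))$ if and only if its blocks
\[
x[n] = \sum_{z \in [0,1) \cap \QQ} x_{n+z} t^z \qquad (n \in \ZZ)
\]
are $p$-quasi-automatic and span a finite-dimensional $K$-vector space.
\end{theorem}
\begin{proof}
If $x$ is integral over $K((t))$, then its blocks lie in a stable subspace by Proposition~\ref{P:blocks}. So they span a finite-dimensional space, and they are $p$-quasi-automatic by Lemma~\ref{L:bounded}(a) and Corollary~\ref{C:bounded}. Conversely, if the two conditions hold, then $x$ is a $K((t))$-linear combination of finitely many of its blocks, and these are algebraic over $K(t)$ by Corollary~\ref{C:bounded}.
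\end{proof}

\section{A counterexample} \label{sec:counterexample}

We now explain why the word ``split'' cannot be dropped from Theorem~\ref{T:rational}. The map $A^{(n)}$ in \eqref{eq:automatic} is $\varphi^{\len(n)}$-semilinear, so it twists the $n$-th block by a power of $\sigma$ that grows with $n$. Algebraic series show no such drift.

\begin{example} \label{exa:twist}
Suppose that $K$ contains an element $\lambda$ transcendental over $\FF_p$. We show that, of the $p$-quasi-automatic series and the series algebraic over $K(t)$, neither class contains the other.

First note that if $\eta \in H$ has infinitely many distinct coefficients, then the series $\sigma^k(\eta)$ for $k \in \ZZ$ are linearly independent over $K$. Indeed, after applying a power of $\sigma$, a nontrivial relation takes the form $\sum_{k \geq 0} \mu_k \sigma^k(\eta) = 0$. The nonzero polynomial $\sum_k \mu_k T^{p^k}$ would then vanish at every coefficient of $\eta$. Now put
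\[
\xi = \sum_{m \geq 0} \lambda^{p^{-m}} t^{1-p^{-m}} \in H_0, \qquad
x = \sum_{n \geq 0} t^n \sigma^{\len(n)}(\xi), \qquad
y = \frac{\xi}{1-t}.
\]

The series $x$ is $p$-automatic: take $V = K$, $v = \lambda$, $\pi$ the identity, $A_c = \varphi$ for all $c$, $B_{p-1} = \varphi^{-1}$, and $B_c = 0$ for $c < p-1$. Its blocks span an infinite-dimensional space. So by Proposition~\ref{P:blocks}, $x$ is not algebraic even over $K((t))$.

The series $y$ is algebraic over $K(t)$, because $(\xi/t)^p - \xi/t = (\lambda/t)^p$. For any integers $a>0$ and $b \geq 0$, the blocks of $t^b y(t^a)$ with indices $b + ak - 1$, for $k = 1,2,\dots$, are all equal to
\[
\eta = \sum_{m:\ p^m \geq a} \lambda^{p^{-m}} t^{1-ap^{-m}}.
\]
If $t^b y(t^a)$ were $p$-automatic, Lemma~\ref{L:dictionary}(a) would place infinitely many of the $\sigma^k(\eta)$ in a finite-dimensional space. So $y$ is not $p$-quasi-automatic.
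\end{example}

\begin{remark}
If instead $K$ is algebraic over $\FF_p$, then a series is $p$-automatic if and only if it is split $p$-automatic, so \cite[Theorem~10.4]{k17} holds as printed. To see this, call a series $x$ supported on $\ZZ[p^{-1}]_{\geq 0}$ \emph{finite-state} if
\[
x_{n+z} = h(A^{(n)} q_0, B^{(z)} r_0) \qquad (n \in \ZZ_{\geq 0},\ z \in I)
\]
for some finite sets $Q, R$, self-maps $A_c$ of $Q$ and $B_c$ of $R$, points $q_0 \in Q$ and $r_0 \in R$, and function $h: Q \times R \to K$.

The data defining a $p$-automatic series can be realized on a vector space over a finite field. Taking $R$ to be this space and $Q$ to be the set of its self-maps shows that the series is finite-state. Taking products of such sets shows the same for split $p$-automatic series.

Conversely, let $x$ be finite-state. It is $p$-automatic: take $V$ with basis $Q \times R$, extend $A_c$ and $B_c$ semilinearly, and extend $h$ linearly. It is also split $p$-automatic. Indeed, $x = \sum_q f_q w_q$, where $q$ runs over the values of $A^{(n)} q_0$, the series $f_q$ is the sum of the $t^n$ with $A^{(n)} q_0 = q$, and $w_q$ is the common value of the corresponding blocks $x[n]$. Each $f_q$ and $w_q$ is finite-state, hence $p$-automatic.
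\end{remark}

\section{Relation to the literature} \label{sec:literature}

We end by comparing the above with earlier work. The closest argument is that of \cite{k17}. Besides the induction on truncations, it uses the following ingredients, none of which is needed here.
\begin{itemize}
\item
Transducers and reversal of regular languages, to handle affine changes of exponent \cite[Lemma~5.11]{k17}.
\item
A structure theorem from \cite{k06} for automata with well-ordered support, to handle truncation \cite[Lemma~4.7]{k17}.
\item
Christol's theorem over $K$, proved by bounding poles on a curve \cite[Theorem~8.2]{k17}. It is applied to digit-reversed series in order to solve Artin--Schreier equations \cite[Lemma~9.1]{k17}. Our proof of Theorem~\ref{T:main} involves no form of Christol's theorem.
\item
Factorization of twisted polynomials, to reduce to the Artin--Schreier case \cite[Corollary~9.2]{k17}.
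\item
Krasner's lemma and, over $K(t)$, a linear disjointness argument \cite[Lemmas~10.1 and~10.2]{k17}. The induction in Proposition~\ref{P:blocks} takes the place of the former.
\end{itemize}

The ideas we have taken from elsewhere are as follows.
\begin{itemize}
\item
Truncating an additive equation at the first bad exponent is the method of \cite[Lemma~9.3]{k17}. What we have changed in Proposition~\ref{P:truncation} is the induction hypothesis. The statement itself is \cite[Corollary~11.4]{k17} (see also \cite[Corollary~12]{k01}), where it is deduced from the main theorems; we have reversed the order of deduction. For truncation in more general valued fields, see \cite{fkk}.
\item
Lemma~\ref{L:support} is due to Rayner \cite{rayner}; see also \cite{poonen}. A proof using additive polynomials, close in spirit to ours, was given by Lisinski \cite[\S 5]{lisinski}.
\item
The normalization \eqref{eq:polynomial} and the dimension count in Lemma~\ref{L:split to algebraic} come from the standard proofs of Christol's theorem \cite{ckmr} and of its extension to infinite coefficient fields by Sharif and Woodcock \cite{sharif-woodcock} and Harase \cite{harase}. The $D_c$ are the counterparts, for digits after the radix point, of the decimation (or Cartier) operators used there.
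\end{itemize}

Two recent developments are related but not used. Faverjon and Roques \cite{faverjon-roques} express Hahn series solutions of Mahler equations as finite combinations of Puiseux series and certain explicit Hahn series, which parallels Definition~\ref{D:split}. Wang and Yuan \cite{wang-yuan} report a Lean formalization of Kedlaya's criterion for $K = \overline{\FF}_p$, in the form of \cite[Theorem~15]{k01}; we have not compared our proof with their code.

\end{document}
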